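\documentclass[11pt,reqno]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\Sp}{\mathbb S}
\newcommand{\cH}{\mathcal H}
\newcommand{\cI}{\mathcal I}
\newcommand{\NM}{\mathcal N^\delta}
\newcommand{\NS}{\mathcal S^\delta}
\newcommand{\les}{\lesssim}
\newcommand{\ges}{\gtrsim}
\DeclareMathOperator{\sgn}{sgn}

\begin{document}
\title[Nikodym maximal functions associated with spheres]{A short proof of the sharp bounds for Nikodym maximal functions associated with spheres}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, self-contained proof of the sharp $L^p$-estimates of Chang, Dosidis and Kim for Nikodym maximal functions associated with spheres, in all dimensions and for all $p$. The hardest case, circles of varying radii in the plane, was previously deduced from a theorem of Pramanik, Yang and Zahl. We obtain it from one application of the Borsuk--Ulam theorem, with a power of $\log(1/\delta)$ in place of the loss $\delta^{-\epsilon}$.
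\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Call a Lebesgue null set $E\subset\R^n$, $n\ge2$, a \emph{Nikodym set for spheres} if a set of positive measure consists of points lying on spheres $S$ with $\cH^{n-1}(E\cap S)>0$. Such sets were constructed by Chang and Cs\"ornyei \cite{CC} in the plane, and by Chang, Dosidis and Kim \cite{CDK} in every dimension.

Write $S(a,r)$ for the sphere with center $a$ and radius $r$, and $X^\delta$ for the closed $\delta$-neighborhood of a set $X$. The size of a Nikodym set is governed by the operators
\begin{align*}
\NM f(x)&=\sup_{u\in\Sp^{n-1}}\frac1{|(\Sp^{n-1})^\delta|}\left|\int_{(\Sp^{n-1})^\delta}f(x+u+y)\,dy\right|,\\
\NS f(x)&=\sup_{u\in\Sp^{n-1}}\ \sup_{1\le r\le2}\frac1{|(\Sp^{n-1})^\delta|}\left|\int_{(\Sp^{n-1})^\delta}f(x+r(u+y))\,dy\right|.
\end{align*}
Both take averages over thickened spheres through $x$. The radius is $1$ for $\NM$ and ranges over $[1,2]$ for $\NS$. The main results of \cite{CDK} determine their norms on every $L^p(\R^n)$ up to a factor $\delta^{-\epsilon}$. The purpose of this paper is to give a simpler proof of those results.

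\subsection{The sharp estimates}

The model for $\NM$ and $\NS$ is the maximal function over thin tubes through a point, which C\'ordoba \cite{Cor} studied in connection with the sets of Nikodym \cite{Nik}. For spheres, the closest earlier operator is that of Kolasa and Wolff \cite{KW,Wol97}, in which the radius is prescribed and the center is free.

Throughout, $0<\delta<1/2$ and $L=\log(1/\delta)$. We write $A\les B$ if $A\le CB$ with $C$ depending only on $n$ and $p$, and $A\sim B$ if $A\les B\les A$. The next two statements contain Theorems 1.2 and 1.5 of \cite{CDK}, including their sharpness assertions.

\begin{theorem}\label{thm:N}
For $1\le p\le\infty$ we have $\delta^{-\kappa}\les\|\NM\|_{L^p\to L^p}\les L\,\delta^{-\kappa}$, where
\[
\kappa=\begin{cases}
\max\big(0,\ \frac2p-1\big), & n=2,\\[3pt]
\max\big(0,\ \frac1p-\frac12,\ \frac5{2p}-\frac32\big), & n=3,\\[3pt]
\max\big(0,\ \frac1p-\frac12,\ \frac3p-2\big), & n\ge4.
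\end{cases}
\]
\end{theorem}

\begin{theorem}\label{thm:S}
For $1\le p\le\infty$ we have $\delta^{-\kappa}\les\|\NS\|_{L^p\to L^p}\les L^{7/3}\delta^{-\kappa}$, where
\[
\kappa=\begin{cases}
\max\big(0,\ \frac3{2p}-\frac12\big), & n=2,\\[3pt]
\max\big(0,\ \frac2p-1\big), & n\ge3.
\end{cases}
\]
\end{theorem}

As in \cite{CDK}, a covering argument then gives the following.

\begin{corollary}\label{cor:dim}
Every Nikodym set for spheres in $\R^n$ has Hausdorff dimension $n$.
\end{corollary}

Beyond elementary analysis, the proofs use only the Marcinkiewicz interpolation theorem and the Borsuk--Ulam theorem. We do not optimize the powers of $L$. For $\NM$, and for $\NS$ when $n\ge3$, the proofs in \cite{CDK} give smaller ones. The construction of Nikodym sets and the results of \cite{CDK} on uncentered spherical maximal functions are not treated here.

\subsection{Tangencies between circles}

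Most of the difficulty lies in the $L^3(\R^2)$-estimate for $\NS$. Its dual is an $L^{3/2}$-estimate for a one-dimensional family of thickened circles (Proposition~\ref{prop:planar}), which also contains the dual form of Wolff's circular maximal theorem \cite{Wol97}. In \cite{CDK} it is deduced from the theorem of Pramanik, Yang and Zahl \cite{PYZ}.

Earlier proofs of estimates of this kind rest on a substantial bound for approximate tangencies. Wolff \cite{Wol97,Wol00} used cuttings, and Schlag \cite{Sch} simplified the passage from Wolff's tangency bound to the maximal estimate. Zahl \cite{Zah12} used polynomial partitioning and induction, while \cite{PYZ} uses the lens-counting theorem of Marcus and Tardos \cite{MT}. The later proof of Zahl \cite{Zah23} covers tangencies of every order. It combines polynomial partitioning in jet space with a structure theorem for thin semi-algebraic sets. These tangency bounds remain the input in recent work such as \cite{Gal,PW}.

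Here is an outline of our argument. We lift each of $N$ circles to a curve in $\R^3$, and surround this curve by a tube made of its translates. To each of $M$ approximately tangent pairs we attach a small box lying in both tubes. One polynomial of degree about $M^{1/3}$ bisects all the boxes. Two points of a box can be joined by moving alternately along the two tubes a bounded number of times. Hence a fixed proportion of the curves in one of the two tubes must meet the zero set near the box. A curve has only $O(M^{1/3})$ zeros to offer, so $M\les NM^{1/3}$, that is, $M\les N^{3/2}$. This is Lemma~\ref{lem:matching}. Two short facts about graphs and the Cauchy--Schwarz inequality turn it into the $L^{3/2}$-estimate. No cell decomposition, induction or two-ends reduction is needed.

Several of the ingredients have earlier sources. The lift to $\R^3$ is the one by which Ellenberg, Solymosi and Zahl \cite{ESZ} counted exact tangencies. Boxes in the lifted space appear in \cite{Zah23}, which is the closest earlier work, and the correspondence between circles and sine waves appears in \cite{KOV}. Bisecting boxes by the theorem of Stone and Tukey \cite{ST}, and then counting zeros along tubes, comes from Guth's work on the multilinear Kakeya problem \cite{Gut}. The alternating paths imitate the proof of the Poincar\'e inequality for H\"ormander vector fields \cite{Jer}. Our use of random sampling follows \cite{CS,Wol00}. What appears to be new is the way these combine in Lemma~\ref{lem:matching}, together with the reduction to that lemma.

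For unit spheres we keep the plan of \cite{CDK}, which is to sum the volumes of double, triple and quadruple intersections. The simplification there is a three-annulus bound that holds for all nearby triples (Lemma~\ref{lem:three}). It removes the case distinctions according to circumradius and separation from the sums. The counting argument in Lemma~\ref{lem:duality}, the idea of discarding the fourth sphere, and the examples in Section~\ref{sec:lower} are due to \cite{CDK}.

\subsection*{Organization of the article}
The upper bounds in Theorems~\ref{thm:N} and~\ref{thm:S} are proved in Sections~\ref{sec:N} and~\ref{sec:S}, respectively, and Corollary~\ref{cor:dim} is proved at the end of Section~\ref{sec:S}. Section~\ref{sec:lower} gives the lower bounds. Appendix~\ref{app} contains the two volume computations used along the way.

\section{The maximal function $\NM$ for unit spheres}\label{sec:N}

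Both $\NM f$ and $\NS f$ are bounded pointwise by $\|f\|_\infty$ and by $C\delta^{-1}|f|*1_{B(0,5)}$. Therefore both operators have norm
\begin{equation}\label{eq:trivial}
O(\delta^{-1})\ \text{ on } L^1,\qquad\text{at most }1\ \text{ on }L^\infty.
\end{equation}
This settles the upper bounds when $\delta\ges1$, so we assume $\delta\le1/100$ when proving them. The exponent $\kappa$ is a piecewise affine function of $1/p$. By interpolation, it is enough to prove the upper bounds at its breakpoints. For Theorem~\ref{thm:N} these are the estimates
\begin{align}
\|\NM\|_{L^2\to L^2}&\les L &&(n\ge2),\label{eq:N2}\\
\|\NM\|_{L^{3/2}\to L^{3/2}}&\les L\,\delta^{-1/6} &&(n=3),\label{eq:N3}\\
\|\NM\|_{L^{4/3}\to L^{4/3}}&\les L\,\delta^{-1/4} &&(n\ge4).\label{eq:N4}
\end{align}

\subsection{Reduction to multiplicity estimates}

Let $S_i=S(a_i,r_i)$, $1\le i\le N$, be spheres with $r_i\in[1,2]$ and $|a_i-a_j|\le1/2$. Repetitions are allowed. Put
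\[
d_{ij}=|a_i-a_j|+|r_i-r_j|+\delta,\qquad m=\sum_{i=1}^N1_{S_i^\delta}.
\]
We say that the spheres form a \emph{$(\delta,A)$-family} if
\begin{equation}\label{eq:family}
\#\{j: d_{ij}\le\rho\}\le A\rho\qquad\text{for all $i$ and all $\rho>0$.}
\end{equation}
Since $\delta\le d_{ij}\le2$, such a family has $N\le2A$, and summation over dyadic ranges of $d_{ij}$ gives
\begin{equation}\label{eq:sums}
\sum_jd_{ij}^{-1}\les AL,\qquad\sum_{j:\,d_{ij}\le\rho}d_{ij}^{-1/2}\les A\rho^{1/2}.
\end{equation}

\begin{lemma}[Duality]\label{lem:duality}
Let $1<p<\infty$, $q=p/(p-1)$ and $K\ge1$. Suppose that every $(\delta,A)$-family with $A\les\delta^{-n}$ satisfies
\begin{equation}\label{eq:dual}
\int m^q\les K\delta^qA^{q-1}N.
\end{equation}
Then $\|\mathcal S^{\delta/2}\|_{L^p\to L^p}\les K^{1/q}L^{1/p}$. If \eqref{eq:dual} is assumed only for unit spheres, the same bound holds for $\mathcal N^{\delta/2}$.
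\end{lemma}

\begin{proof}
Let $\mathcal M$ be the operator in question. Since $\mathcal Mf(x)$ depends only on the values of $f$ in $B(x,5)$, we may assume that $f$ is supported in a unit cube and $\|f\|_p=1$. Then $\mathcal Mf\les\delta^{-1}$, and $\mathcal Mf$ vanishes outside a ball of radius $O(1)$.

Fix $\lambda\ge1$ and take a maximal $\delta$-separated subset $\{x_i\}$ of $\{\mathcal Mf>\lambda\}$. Each $x_i$ lies on a sphere $S_i$, of a radius allowed by $\mathcal M$, with $\int_{S_i^\delta}|f|\ges\lambda\delta$. By keeping a fixed proportion of the indices we arrange that $|a_i-a_j|\le1/2$. If $N$ indices remain, then $|\{\mathcal Mf>\lambda\}|\les\delta^nN$.

If $d_{ij}\le\rho\le2$, then $\rho\ge\delta$ and $x_j\in S_i^\rho$. The set $S_i^\rho$ contains $O(\delta^{-n}\rho)$ of the points $x_j$, so \eqref{eq:family} holds with $A\sim\delta^{-n}$. By H\"older's inequality and \eqref{eq:dual},
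\[
N\lambda\delta\les\int|f|\,m\les K^{1/q}\delta A^{1/p}N^{1/q}.
\]
Hence $\lambda^p|\{\mathcal Mf>\lambda\}|\les K^{p/q}$. Sum this over the $O(L)$ dyadic values $1\le\lambda\les\delta^{-1}$. The set where $\mathcal Mf\le1$ contributes only $O(1)$ to $\int(\mathcal Mf)^p$.
\end{proof}

Thus \eqref{eq:N2}, \eqref{eq:N3} and \eqref{eq:N4} follow from the next proposition, with $K=L$, $L\delta^{-1/2}$ and $L\delta^{-1}$, respectively.

\begin{proposition}\label{prop:unit}
Every $(\delta,A)$-family of unit spheres satisfies
\begin{align}
\int m^2&\les L\,\delta^2AN &&(n\ge2),\label{eq:m2}\\
\int m^3&\les L\,\delta^{5/2}A^2N &&(n=3),\label{eq:m3}\\
\int m^4&\les L\,\delta^3A^3N &&(n\ge4).\label{eq:m4}
\end{align}
When $n\ge3$, the estimate \eqref{eq:m2} holds for every $(\delta,A)$-family.
\end{proposition}

\subsection{Pairs of spheres}

\begin{proof}[Proof of \eqref{eq:m2}]
If $n\ge3$ or $r_i=r_j$, Lemma~\ref{lem:two} gives $|S_i^\delta\cap S_j^\delta|\les\delta^2/d_{ij}$. Sum over $j$ using \eqref{eq:sums}, and then over $i$.
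\end{proof}

\subsection{Triples of spheres}

Any three unit spheres in the family can be labeled so that
\begin{equation}\label{eq:order}
d_{jk}\le d_{ik}\le d_{ij}.
\end{equation}
For such a labeling, Lemma~\ref{lem:three} reads
\begin{equation}\label{eq:triple}
|S_i^\delta\cap S_j^\delta\cap S_k^\delta|\les
\begin{cases}
\delta^{5/2}d_{ij}^{-3/2}d_{jk}^{-1/2}, & n=3,\\[2pt]
\delta^3d_{ij}^{-2}d_{jk}^{-1}, & n\ge4.
\end{cases}
\end{equation}

\begin{proof}[Proof of \eqref{eq:m3}]
By \eqref{eq:triple} and both parts of \eqref{eq:sums},
\[
\int m^3\les\delta^{5/2}\sum_{i,j}d_{ij}^{-3/2}\sum_{k:\,d_{jk}\le d_{ij}}d_{jk}^{-1/2}
\les\delta^{5/2}A\sum_{i,j}d_{ij}^{-1}\les L\,\delta^{5/2}A^2N.\qedhere
\]
\end{proof}

\subsection{Quadruples of spheres}

\begin{proof}[Proof of \eqref{eq:m4}]
Given four indices, let $l$ be a member of a closest pair, and label the other three so that \eqref{eq:order} holds. Then $\min(d_{il},d_{jl},d_{kl})\le d_{jk}$. Once $i,j,k$ are fixed, there are therefore at most $3Ad_{jk}$ choices of $l$. Discarding $S_l^\delta$ from the intersection, we get
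\[
\int m^4\les\sum_{i,j}\ \sum_{k:\,d_{jk}\le d_{ij}}Ad_{jk}\cdot\frac{\delta^3}{d_{ij}^2d_{jk}}
\les\delta^3A^2\sum_{i,j}d_{ij}^{-1}\les L\,\delta^3A^3N.\qedhere
\]
\end{proof}

\section{The maximal function $\NS$ for varying radii}\label{sec:S}

For $n\ge3$, the last assertion of Proposition~\ref{prop:unit} and Lemma~\ref{lem:duality} give $\|\NS\|_{L^2\to L^2}\les L$. Together with \eqref{eq:trivial}, this proves the upper bound in Theorem~\ref{thm:S} in those dimensions. In the plane we prove the following.

\begin{proposition}\label{prop:planar}
Every $(\delta,A)$-family of $N$ circles in $\R^2$ satisfies
\[
\int m^{3/2}\les L^2\log(2N)\,\delta^{3/2}A^{1/2}N.
\]
\end{proposition}

When $A\les\delta^{-2}$ we have $\log(2N)\les L$. So Lemma~\ref{lem:duality} applies with $p=3$ and $K=L^3$, and gives $\|\NS\|_{L^3\to L^3}\les L^{7/3}$. Interpolation with \eqref{eq:trivial} completes the upper bound in Theorem~\ref{thm:S}.

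\subsection{Counting disjoint tangent pairs}

In this subsection and the next, $S_i=S(a_i,r_i)$, $1\le i\le N$, are arbitrary circles, and $t,\ell\in(0,1]$ are fixed. All implied constants are absolute. Let $e(\theta)=(\cos\theta,\sin\theta)$. To $S_i$ we attach its support function $h_i$ and the plane curve $\Gamma_i$, defined by
\[
h_i(\theta)=r_i+a_i\cdot e(\theta),\qquad\Gamma_i(\theta)=\big(h_i(\theta),h_i'(\theta)\big).
\]
Let $\cI$ consist of the intervals $[k\ell,(k+1)\ell)$ with $k$ an integer and $0\le k<2\pi/\ell$. Put
\[
R=[-t\ell^2,t\ell^2]\times[-t\ell,t\ell].
\]
We say that the pair $\{i,j\}$ is \emph{tangent over} $I\in\cI$ if
\begin{equation}\label{eq:tangent}
|a_i-a_j|\ge t/2\qquad\text{and}\qquad\Gamma_i(\theta)-\Gamma_j(\theta)\in5R\quad\text{for all }\theta\in I.
\end{equation}

\begin{lemma}\label{lem:matching}
For each $I\in\cI$, let $\mathcal P_I$ be a collection of pairwise disjoint pairs $\{i,j\}$, all tangent over $I$. Then $M=\sum_I\#\mathcal P_I$ satisfies $M\les N^{3/2}$.
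\end{lemma}

\begin{proof}
We may assume $M\ge1$.

\smallskip\noindent\emph{Step 1: a box for each pair.}
Fix $I$ and $\{i,j\}\in\mathcal P_I$ with $i<j$, and let $\gamma=\Gamma_i-\Gamma_j$. Writing $a_i-a_j=d\,e(\theta_0)$ with $d\ge t/2$, we have
\[
\gamma(\theta)=\big(r_i-r_j+d\cos(\theta-\theta_0),\ -d\sin(\theta-\theta_0)\big).
\]
Thus $\gamma$ runs around a circle of radius $d$, and
\begin{equation}\label{eq:chord}
\gamma(\theta+\tau)-\gamma(\theta-\tau)=2\sin\tau\,\gamma'(\theta).
\end{equation}
By a \emph{chord} we mean a vector $\gamma(\alpha)-\gamma(\alpha')$ with $\alpha,\alpha'\in I$. By \eqref{eq:tangent}, every chord lies in $10R$.

Let $\theta_1,\theta_2$ be the midpoints of the two halves of $I$, and let $v_k=2\sin(\ell/4)\gamma'(\theta_k)$. By \eqref{eq:chord}, $sv_k$ is a chord whenever $|s|<1$. Consider the parallelogram
\[
\Pi=\{s_1v_1+s_2v_2:\ 0<s_1,s_2<1\}.
\]
Every point of $\Pi-\Pi$, and in particular every point of $\Pi$, is a sum of two chords. Hence $\Pi\subset20R$. Moreover,
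\begin{equation}\label{eq:area}
|\Pi|=4d^2\sin^2(\ell/4)\sin(\ell/2)\ges t^2\ell^3\sim|R|.
\end{equation}
The box attached to the pair is
\[
U=\{(\theta,\Gamma_i(\theta)+w):\ \theta\in I,\ w\in\Pi\}\subset\R^3.
\]

\smallskip\noindent\emph{Step 2: bisecting the boxes.}
Let $D=\lceil M^{1/3}\rceil$, and let $V$ be the real span of the functions
\[
(\theta,y_1,y_2)\mapsto\cos(k_0\theta)\,y_1^{k_1}y_2^{k_2},\qquad0\le k_0,k_1,k_2\le D.
\]
Then $\dim V=(D+1)^3>M$. A nonzero element of $V$ is real analytic, so its zero set is null. By dominated convergence, the odd map $P\mapsto(\int_U\sgn P)_U$ from the unit sphere of $V$ to $\R^M$ is continuous. The Borsuk--Ulam theorem states that a continuous odd map $\Sp^k\to\R^M$ has a zero if $k\ge M$. So there is a nonzero $P\in V$ which is positive on half of each box and negative on half of each box.

For $1\le i\le N$ and $w\in\R^2$, define
\[
P_{i,w}(\theta)=P(\theta,\Gamma_i(\theta)+w),\qquad
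Z(i,I)=\{w\in40R:\ P_{i,w}\text{ has a zero in }I\}.
\]
Each $P_{i,w}$ is a trigonometric polynomial of degree at most $3D$. By Fubini's theorem it is nonzero for almost every $w$, and then it has at most $12D$ zeros in $[0,4\pi)$. The intervals in $\cI$ are disjoint subsets of $[0,4\pi)$, so
\begin{equation}\label{eq:zeros}
\sum_{I\in\cI}|Z(i,I)|\le12D\,|40R|\qquad\text{for every }i.
\end{equation}

\smallskip\noindent\emph{Step 3: every pair produces zeros.}
With the notation of Step 1, we claim that
\begin{equation}\label{eq:claim}
|Z(i,I)|+2|Z(j,I)|\ge|\Pi|/64.
\end{equation}
We may assume that $|Z(i,I)|\le|\Pi|/4$. Let $\Pi_\pm$ be the set of $w\in\Pi$ such that $\pm P_{i,w}>0$ throughout $I$. These two sets cover $\Pi\setminus Z(i,I)$. Each has area at most $|\Pi|/2$ because $P$ bisects $U$, so each has area at least $|\Pi|/4$.

The function $z\mapsto|\Pi_+\cap(\Pi_--z)|$ has integral $|\Pi_+||\Pi_-|\ge|\Pi|^2/16$. It vanishes outside $\Pi-\Pi$, which has area $4|\Pi|$. Hence there is $z\in\Pi-\Pi$ such that
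\[
W=\Pi_+\cap(\Pi_--z)\qquad\text{satisfies}\qquad|W|\ge|\Pi|/64.
\]
Write $z=\gamma(\alpha_1)-\gamma(\alpha_2)+\gamma(\alpha_3)-\gamma(\alpha_4)$ with all $\alpha_k\in I$. Let $z_k$ be the sum of the first $k$ terms. For $w\in W$, consider the five functions
\[
P_{i,w},\qquad P_{j,w+z_1},\qquad P_{i,w+z_2},\qquad P_{j,w+z_3},\qquad P_{i,w+z}.
\]
The identity $P_{i,v}(\theta)=P_{j,v+\gamma(\theta)}(\theta)$ shows that the $k$th and $(k+1)$st of them agree at $\alpha_k$. The first is positive on $I$ and the last is negative on $I$. So one of the middle three has a zero in $I$. Since $w+z_k\in40R$, this means that
\[
W\subset\big(Z(j,I)-z_1\big)\cup\big(Z(i,I)-z_2\big)\cup\big(Z(j,I)-z_3\big),
\]
which proves \eqref{eq:claim}.

\smallskip
Finally, sum \eqref{eq:claim} over all $M$ pairs. For a given $I$, each index occurs in at most one pair. By \eqref{eq:area} and \eqref{eq:zeros},
\[
M|R|\les\sum_{i}\sum_I|Z(i,I)|\les ND|R|\les NM^{1/3}|R|.\qedhere
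\]
\end{proof}

\subsection{Graphs of tangencies}

We now drop the assumption that the pairs are disjoint.

\begin{lemma}\label{lem:graph}
For each $I\in\cI$, let $G_I$ be a set of pairs tangent over $I$, regarded as the edges of a graph on $\{1,\dots,N\}$.
\begin{enumerate}
\item[(i)] If every vertex of every $G_I$ has degree at most $k$, where $k\ge1$, then $\sum_I\#G_I\les k^{1/2}N^{3/2}$.
\item[(ii)] In general, each edge of each $G_I$ can be assigned to one of its endpoints in such a way that
\[
\sum_{I}\sum_ik(i,I)^{1/2}\les N^{3/2}\log(2N),
\]
where $k(i,I)$ is the number of edges of $G_I$ assigned to $i$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) We may assume $k\le N$. Select each index independently with probability $\varrho=1/(4k)$, and let $X$ be the number selected. Let $\mathcal P_I$ consist of the edges of $G_I$ such that both endpoints are selected, and no other $G_I$-neighbor of either endpoint is selected. These edges are pairwise disjoint. A given edge of $G_I$ belongs to $\mathcal P_I$ with probability at least $\varrho^2(1-2k\varrho)=\varrho^2/2$. Applying Lemma~\ref{lem:matching} to the selected circles and taking expectations, we get
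\[
\varrho^2\sum_I\#G_I\les\mathbb E X^{3/2}\le(\mathbb EX^2)^{3/4}\les(\varrho N)^{3/2},
\]
where the last step uses $\varrho N\ge1/4$.

(ii) In each $G_I$, repeatedly delete a vertex of largest current degree, and assign to it the edges that disappear with it. The numbers $k(i,I)$ do not increase in the course of this process.

Fix $k\in\{1,2,4,\dots\}$, and consider the edges of $G_I$ assigned to vertices with $k\le k(i,I)<2k$. They are all present just before the first such vertex is deleted. At that moment all degrees are less than $2k$. Part (i), applied to these edges, gives
\[
k\cdot\#\{(i,I):\ k\le k(i,I)<2k\}\les k^{1/2}N^{3/2}.
\]
Divide by $k^{1/2}$ and sum over the $O(\log(2N))$ values $k\le N$.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:planar}}

We expand
\[
\int m^{3/2}=\sum_{i,j}\mu_{ij},\qquad\text{where}\quad\mu_{ij}=\mu_{ji}=\int_{S_i^\delta\cap S_j^\delta}m^{-1/2}.
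\]
Only pairs whose annuli meet contribute, and for them $|r_i-r_j|\le|a_i-a_j|+2\delta$.

Fix $i$ and a set $J$ of indices. Suppose that a set $T$ contains $S_i^\delta\cap S_j^\delta$ for every $j\in J$. The function $m_J=\sum_{j\in J}1_{S_i^\delta\cap S_j^\delta}$ is at most $m$, so by the Cauchy--Schwarz inequality
\begin{equation}\label{eq:CS}
\sum_{j\in J}\mu_{ij}\le\int_Tm_J^{1/2}\le|T|^{1/2}\Big(\sum_{j\in J}|S_i^\delta\cap S_j^\delta|\Big)^{1/2}.
\end{equation}

First consider the pairs with $|a_i-a_j|\le\delta$. They have $d_{ij}\le5\delta$, so each $i$ has at most $5A\delta$ partners $j$. By \eqref{eq:CS} with $T=S_i^\delta$, their total contribution is $O(\delta^{3/2}A^{1/2}N)$.

Every other pair $\{i,j\}$ has $d=|a_i-a_j|\in(\delta,1/2]$. Put $\Delta=\big|d-|r_i-r_j|\big|+\delta$, and let $t$ and $\ell$ be the integer powers of $2$ determined by
\[
t/2<d\le t,\qquad t\ell^2<\Delta\le4t\ell^2.
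\]
Since $\delta\le\Delta\le3t$, both $t$ and $\ell$ lie in $[\delta,1]$. Thus there are $O(L^2)$ possibilities for $(t,\ell)$. We fix one of them and consider only the corresponding pairs.

For each such pair let $h=h_i-h_j$. Choose $\theta^*\in[0,2\pi)$ with $e(\theta^*)=\pm(a_i-a_j)/d$, taking the sign so that $|h(\theta^*)|=\big|d-|r_i-r_j|\big|$. Let $I\in\cI$ contain $\theta^*$, and call $I$ the \emph{interval of the pair}. We have $|h(\theta^*)|\le4t\ell^2$, $h'(\theta^*)=0$ and $|h''|\le t$. Hence $|h'|\le t\ell$ and $|h|\le5t\ell^2$ on $I$, so the pair is tangent over $I$. Furthermore, Lemma~\ref{lem:two}(ii) gives
\begin{equation}\label{eq:pair}
|S_i^\delta\cap S_j^\delta|\les\frac{\delta^2}{t\ell},\qquad S_i^\delta\cap S_j^\delta\subset T(i,I)\cap T(j,I).
\end{equation}
Here $T(i,I)$ is the set of $y\in S_i^\delta$ such that the direction of $y-a_i$ is within $C\ell$ of $\pm e(I)$. Its area is $O(\delta\ell)$.

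Next, tile $\R^3$ by cubes $Q$ of side $t$. Allot the pair $\{i,j\}$, $i<j$, to the cube containing $(a_i,r_i)$. Then $(a_j,r_j)$ lies in the concentric cube $7Q$. Let $N_Q$ be the number of indices $i$ with $(a_i,r_i)\in7Q$. By \eqref{eq:family} and bounded overlap,
\begin{equation}\label{eq:NQ}
N_Q\les At,\qquad\sum_QN_Q\les N.
\end{equation}

Fix $Q$. Let $G_I$ consist of the pairs allotted to $Q$ whose interval is $I$, and apply Lemma~\ref{lem:graph}(ii) to the $N_Q$ circles in $7Q$. By \eqref{eq:CS} with $T=T(i,I)$, and by \eqref{eq:pair}, the edges of $G_I$ assigned to $i$ contribute at most a constant times
\[
(\delta\ell)^{1/2}\Big(k(i,I)\frac{\delta^2}{t\ell}\Big)^{1/2}=\delta^{3/2}t^{-1/2}k(i,I)^{1/2}.
\]
The pairs allotted to $Q$ therefore contribute at most a constant times
\[
\delta^{3/2}t^{-1/2}N_Q^{3/2}\log(2N)\les\delta^{3/2}A^{1/2}N_Q\log(2N).
\]
Summing over $Q$ by \eqref{eq:NQ}, and then over the $O(L^2)$ choices of $(t,\ell)$, proves the proposition. \qed

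\subsection{Proof of Corollary~\ref{cor:dim}}

Let $E$ be a Nikodym set for spheres. By countable subadditivity, after a dilation there are $c>0$ and a set $Y$ of positive outer measure with the following property. Every $y\in Y$ lies on a sphere $S_y$ of radius in $[1,2]$ such that $\cH^{n-1}(E\cap S_y)\ge c$.

Cover $E$ by balls with radii of the form $2^{-k}$, $k\ge2$. Let $N_k$ be the number of balls of radius $2^{-k}$, and let $E_k$ be their union. For each $y\in Y$, some $k$ satisfies $\cH^{n-1}(E_k\cap S_y)\ge ck^{-2}$. With $\delta=2^{-k}$, polar coordinates then give $\NS1_{E_k^\delta}(y)\ges ck^{-2}$. By Chebyshev's inequality and Theorem~\ref{thm:S} with $p=3$,
\[
c^3|Y|\les\sum_kk^{13}N_k2^{-kn}\le C_s\sum_kN_k2^{-ks}
\]
for every $s<n$. Hence $\cH^s(E)>0$. \qed

\section{Lower bounds}\label{sec:lower}

Testing on $1_{B(0,10)}$ shows that both operators have norm $\ges1$. The other lower bounds come from the examples of \cite[Section 5]{CDK}, with minor changes.

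Suppose that a set $E$ lies in the $\delta$-neighborhood of every sphere in some collection, and let $X$ be the union of these spheres. If their radii are allowed by the operator, then the maximal function of $1_E$ is $\ges\delta^{-1}|E|$ on $X$. If $|E|\sim\delta^\alpha$ and $|X|\ges\delta^\beta$, the operator norm on $L^p$ is therefore
\[
\ges\delta^{-1}|E|^{1-1/p}|X|^{1/p}\ges\delta^{-\kappa'},\qquad\kappa'=1-\alpha+\frac{\alpha-\beta}p.
\]
The table lists the required choices, with $\eta=\delta/10$. In the first four rows the spheres have radius $1$ and the table gives their centers.
\[
\renewcommand{\arraystretch}{1.6}
\begin{array}{|c|c|c|c|c|c|c|}
\hline
 & n & E & \text{spheres} & \alpha & \beta & \kappa'\\ \hline\hline
\NM & 2 & B(0,\eta) & \Sp^1 & 2 & 0 & \frac2p-1\\ \hline
\NM & 3 & B^2(0,\eta)\times[0,\sqrt\eta] & \Sp^1\times\{0\} & \frac52 & 0 & \frac5{2p}-\frac32\\ \hline
\NM & \ge3 & [0,\sqrt\eta]\times(\Sp^{n-2})^\eta & [0,\sqrt\eta]\times\{0\} & \frac32 & \frac12 & \frac1p-\frac12\\ \hline
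\NM & \ge4 & \big(\{(0,0)\}\times\frac1{\sqrt2}\Sp^{n-3}\big)^\eta & \frac1{\sqrt2}\Sp^1\times\{0\} & 3 & 0 & \frac3p-2\\ \hline
\NS & 2 & [-\eta,\eta]\times[0,\sqrt\eta] & S(re_1,r),\ 1\le r\le2 & \frac32 & 0 & \frac3{2p}-\frac12\\ \hline
\NS & \ge3 & (\{0\}\times\Sp^{n-2})^\eta & S(se_1,\sqrt{1+s^2}),\ 0\le s\le1 & 2 & 0 & \frac2p-1\\ \hline
\end{array}
\]
In each row, the required containment of $E$ follows from the Pythagorean theorem. In every row but the third, $X$ is independent of $\delta$ and has nonempty interior. In the third row, $X$ contains a segment of length $\sqrt\eta$ on each line $\R\times\{x'\}$ with $|x'|<1$, so $|X|\ges\delta^{1/2}$. This completes the proofs of Theorems~\ref{thm:N} and~\ref{thm:S}.

\appendix
\section{Volumes of intersections of annuli}\label{app}

We assume $\delta\le1/100$ and write $\sigma$ for normalized surface measure. Let $v\in\Sp^k$ be fixed. The variable $s=\omega\cdot v$ on $\Sp^k$ has density $c_k(1-s^2)^{(k-2)/2}$, so every interval $J$ satisfies
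\begin{equation}\label{eq:slab}
\sigma\{\omega\in\Sp^k:\ \omega\cdot v\in J\}\les
\begin{cases}|J|^{1/2}, & k=1,\\ |J|, & k\ge2.\end{cases}
\end{equation}

Let $r,r'\in[1,2]$, and suppose that $y\in S(0,r)^\delta\cap S(b,r')^\delta$. Put $\omega=y/|y|$. The point $r\omega$ is within $2\delta$ of $S(b,r')$, so $|r\omega-b|^2=r'^2+O(\delta)$. That is,
\begin{equation}\label{eq:direction}
\omega\cdot b=\frac{r^2-r'^2+|b|^2}{2r}+O(\delta).
\end{equation}
In polar coordinates, a subset of $S(0,r)^\delta$ has volume $O(\delta\,\sigma(\Omega))$, where $\Omega$ is the set of directions of its points. In both proofs below, $\Omega$ is this set for the intersection under consideration, and $\phi\in[0,\pi]$ is the angle between $\omega$ and $b$.

\subsection{Two annuli}

The following estimates are standard; see \cite{Wol99} for the planar case.

\begin{lemma}\label{lem:two}
Let $S=S(a,r)$ and $S'=S(a',r')$, with $r,r'\in[1,2]$ and $d=|a-a'|\le1/2$. Suppose that $S^\delta\cap S'^\delta\neq\emptyset$. Then $|r-r'|\le d+2\delta$, and the following hold.
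\begin{enumerate}
\item[(i)] If $n\ge3$ or $r=r'$, then $|S^\delta\cap S'^\delta|\les\delta^2/(d+\delta)$.
\item[(ii)] If $n=2$, $d>\delta$ and $d\ell^2\sim\big|d-|r-r'|\big|+\delta$, then $|S^\delta\cap S'^\delta|\les\delta^2/(d\ell)$. Moreover, for every $y$ in the intersection, $y-a$ makes an angle $O(\ell)$ with the line through the centers.
\end{enumerate}
\end{lemma}

\begin{proof}
The first assertion is the triangle inequality. If $d\le\delta$, then (i) follows from $|S^\delta|\les\delta$. So assume $d>\delta$, and take $a=0$, $a'=b$. By \eqref{eq:direction}, on $\Omega$ we have
\begin{equation}\label{eq:cos}
\cos\phi=c+O(\delta/d),\qquad c=\frac{r^2-r'^2+d^2}{2rd}=O(1).
\end{equation}
For $n\ge3$, part (i) now follows from \eqref{eq:slab}.

Let $n=2$. Since $|r-r'|\le3d$, the factorization
\[
1-c^2=\frac{\big((r+r')^2-d^2\big)\big(d^2-(r-r')^2\big)}{4r^2d^2}
\]
shows that $|1-c^2|\sim\big|d-|r-r'|\big|/d$. By \eqref{eq:cos}, $\sin^2\phi=1-c^2+O(\delta/d)$. Hence $\sin\phi\les\ell$ on $\Omega$, which is the assertion about angles.

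It remains to show that $\sigma(\Omega)\les\delta/(d\ell)$. Let $C_1$ be a large constant. If $\big|d-|r-r'|\big|\le C_1\delta$, then $\sigma(\Omega)\les\ell\sim\delta/(d\ell)$. Otherwise $\sin\phi\sim\ell$ on $\Omega$, and the bound follows from \eqref{eq:cos} by the change of variable $s=\cos\phi$. This proves (ii). When $r=r'$ we may take $\ell=1$, which gives the remaining case of (i).
\end{proof}

\subsection{Three annuli of radius one}

The next lemma gives the volume bounds of \cite[Lemma B.2]{CDK} that we need, with no lower bound on the distances between the centers.

\begin{lemma}\label{lem:three}
Let $n\ge3$, and let $S_1,S_2,S_3$ be unit spheres whose centers satisfy
\[
d_-=|a_2-a_3|\le|a_1-a_3|\le|a_1-a_2|=d_+\le1/2.
\]
Put $\nu=1/2$ if $n=3$, and $\nu=1$ if $n\ge4$. Then
\[
|S_1^\delta\cap S_2^\delta\cap S_3^\delta|\les\frac{\delta^2}{d_++\delta}\left(\frac\delta{(d_++\delta)(d_-+\delta)}\right)^{\nu}.
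\]
\end{lemma}

\begin{proof}
Let $C_1$ be a large constant. If $d_+d_-\le C_1\delta$, the last factor is $\ges1$, and Lemma~\ref{lem:two}(i) suffices. So assume that $d_+d_->C_1\delta$, which implies $d_\pm>C_1\delta$. Assume also that the intersection is nonempty.

Take $a_1=0$, $a_2=b$ and $a_3=c$. Write $c=\lambda b+v$ with $v\perp b$, so that $|\lambda|\le1$ and $\lambda|b|^2=b\cdot c$. By \eqref{eq:direction}, every $\omega\in\Omega$ satisfies $\omega\cdot b=|b|^2/2+O(\delta)$ and $\omega\cdot c=|c|^2/2+O(\delta)$. Therefore
\begin{equation}\label{eq:two-slabs}
\cos\phi=\frac{d_+}2+O(\delta/d_+),\qquad\omega\cdot v=\frac{c\cdot(c-b)}2+O(\delta).
\end{equation}
The second relation gives $|c\cdot(c-b)|\le2|v|+O(\delta)$. Also $|c\wedge(c-b)|=|b||v|\le|v|$ and $|c|\ge d_+/2$. Hence
\[
\tfrac12d_+d_-\le|c|\,|c-b|\le|c\cdot(c-b)|+|c\wedge(c-b)|\le3|v|+O(\delta).
\]
As $C_1$ is large, it follows that $|v|\ges d_+d_-$.

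Now write $\omega=(\cos\phi)\,b/|b|+(\sin\phi)\,\xi$, where $\xi$ lies in the unit sphere $\Sp^{n-2}$ of $b^\perp$. The first relation in \eqref{eq:two-slabs} confines $\phi$ to an interval of length $O(\delta/d_+)$ on which $\sin\phi\ge1/2$. For each such $\phi$, the second relation confines $\xi\cdot v/|v|$ to an interval of length $O(\delta/(d_+d_-))$. By \eqref{eq:slab} with $k=n-2$,
\[
\sigma(\Omega)\les\frac\delta{d_+}\left(\frac\delta{d_+d_-}\right)^\nu.\qedhere
\]
\end{proof}

\begin{thebibliography}{CDK22}

\bibitem[CC19]{CC}
A. Chang and M. Cs\"ornyei, \emph{The Kakeya needle problem and the existence of Besicovitch and Nikodym sets for rectifiable sets}, Proc. Lond. Math. Soc. (3) \textbf{118} (2019), 1084--1114.

\bibitem[CDK22]{CDK}
A. Chang, G. Dosidis, and J. Kim, \emph{Nikodym sets and maximal functions associated with spheres}, arXiv:2210.08320.

\bibitem[Cor77]{Cor}
A. C\'ordoba, \emph{The Kakeya maximal function and the spherical summation multipliers}, Amer. J. Math. \textbf{99} (1977), 1--22.

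\bibitem[CS89]{CS}
K. L. Clarkson and P. W. Shor, \emph{Applications of random sampling in computational geometry, II}, Discrete Comput. Geom. \textbf{4} (1989), 387--421.

\bibitem[ESZ15]{ESZ}
J. S. Ellenberg, J. Solymosi, and J. Zahl, \emph{New bounds on curve tangencies and orthogonalities}, arXiv:1509.05821.

\bibitem[Gal26]{Gal}
Y. Galanos, \emph{A bilinear Kakeya inequality in the Heisenberg group}, arXiv:2604.02984.

\bibitem[Gut10]{Gut}
L. Guth, \emph{The endpoint case of the Bennett--Carbery--Tao multilinear Kakeya conjecture}, Acta Math. \textbf{205} (2010), 263--286.

\bibitem[Jer86]{Jer}
D. Jerison, \emph{The Poincar\'e inequality for vector fields satisfying H\"ormander's condition}, Duke Math. J. \textbf{53} (1986), 503--523.

\bibitem[KOV17]{KOV}
A. K\"aenm\"aki, T. Orponen, and L. Venieri, \emph{A Marstrand-type restricted projection theorem in $\R^3$}, arXiv:1708.04859.

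\bibitem[KW99]{KW}
L. Kolasa and T. Wolff, \emph{On some variants of the Kakeya problem}, Pacific J. Math. \textbf{190} (1999), 111--154.

\bibitem[MT06]{MT}
A. Marcus and G. Tardos, \emph{Intersection reverse sequences and geometric applications}, J. Combin. Theory Ser. A \textbf{113} (2006), 675--691.

\bibitem[Nik27]{Nik}
O. Nikodym, \emph{Sur la mesure des ensembles plans dont tous les points sont rectilin\'eairement accessibles}, Fund. Math. \textbf{10} (1927), 116--168.

\bibitem[PW26]{PW}
Y. Pang and C. Wang, \emph{Weighted mixed-norm estimates for circular averages and exceptional set estimates for the wave equation}, arXiv:2604.10264.

\bibitem[PYZ22]{PYZ}
M. Pramanik, T. Yang, and J. Zahl, \emph{A Furstenberg-type problem for circles, and a Kaufman-type restricted projection theorem in $\R^3$}, arXiv:2207.02259.

\bibitem[Sch03]{Sch}
W. Schlag, \emph{On continuum incidence problems related to harmonic analysis}, J. Funct. Anal. \textbf{201} (2003), 480--521.

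\bibitem[ST42]{ST}
A. H. Stone and J. W. Tukey, \emph{Generalized ``sandwich'' theorems}, Duke Math. J. \textbf{9} (1942), 356--359.

\bibitem[Wol97]{Wol97}
T. Wolff, \emph{A Kakeya-type problem for circles}, Amer. J. Math. \textbf{119} (1997), 985--1026.

\bibitem[Wol99]{Wol99}
T. Wolff, \emph{Recent work connected with the Kakeya problem}, Prospects in mathematics (Princeton, NJ, 1996), Amer. Math. Soc., Providence, RI, 1999, pp.~129--162.

\bibitem[Wol00]{Wol00}
T. Wolff, \emph{Local smoothing type estimates on $L^p$ for large $p$}, Geom. Funct. Anal. \textbf{10} (2000), 1237--1288.

\bibitem[Zah12]{Zah12}
J. Zahl, \emph{On the Wolff circular maximal function}, Illinois J. Math. \textbf{56} (2012), 1281--1295.

\bibitem[Zah23]{Zah23}
J. Zahl, \emph{On maximal functions associated to families of curves in the plane}, arXiv:2307.05894.

\end{thebibliography}
\end{document}
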